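# Mass concentration for Borel Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteil and Pegon proved that mass-preserving rescalings of $\int_{\mathbb R^N}f(u,\nabla u)$ $\Gamma$-converge to a concave $H$-mass when $f$ is lower semicontinuous, convex and $p$-coercive in the gradient with $p>1$, and satisfies a slope condition at the origin. Working with positive measures, we remove convexity and lower semicontinuity: $f$ is only Borel, with values in $[0,+\infty]$. In dimension one, nothing is required beyond $f(0,0)=0$. In higher dimension, linear coercivity and a strictly weaker slope condition suffice, and neither can be dropped. Dependence on the position and on the scaling parameter is allowed. For Lagrangians with a power behaviour near $u=0$, our slope condition is necessary and sufficient, and we compute the $\Gamma$-limit when it fails. The proofs replace cut-off functions by maxima and minima of random translates.

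## Notation

| | |
|---|---|
| $B_r(x)$, $B_r$ | open balls of radius $r$ about $x$ and about $0$; |
| $\lvert A\rvert$ | Lebesgue measure of $A$; |
| $\wedge$, $\vee$ | minimum and maximum; |
| $\mathcal W$ | non-negative functions in $W^{1,1}_{\rm loc}(\mathbb R^N)$, with Borel representatives; |
| $f[u]$ | the function $x\mapsto f(u(x),\nabla u(x))$; |
| $\mathcal M_+$ | finite positive Borel measures on $\mathbb R^N$; |
| $\nu\llcorner A$ | restriction of the measure $\nu$ to $A$; |
| weak, narrow | convergence of measures against $C_0(\mathbb R^N)$, respectively $C_b(\mathbb R^N)$. |

We identify a function $u$ with the measure $u\,dx$, and set $0\cdot\infty=0$.

## 1. Introduction

### 1.1. Setting

Fix $N\ge1$. By a *Lagrangian* we mean a Borel function $f:\mathbb R_+\times\mathbb R^N\to[0,+\infty]$ with $f(0,0)=0$. Its energy and its minimal cost function are
$$
E_f(u)=\int_{\mathbb R^N}f[u],\qquad H_f(m)=\inf\Big\{E_f(u):u\in\mathcal W,\ \int u=m\Big\}.
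$$
By [MP24, Theorem 1.1], $H_f(0)=0$, and either $H_f\equiv+\infty$ on $(0,\infty)$, or $H_f$ is finite, continuous, concave and non-decreasing on $\mathbb R_+$. In both cases $H=H_f$ is non-decreasing and $H(m)/m$ is non-increasing. These two properties imply, for finite or countable sums,
$$
H(m)\le\sum_iH(m_i)\quad\text{whenever } m\le\sum_im_i. \tag{1.1}
$$

Let $f$ and $f_\varepsilon$, $\varepsilon>0$, now be Borel functions of $(x,u,\xi)$ which are Lagrangians for each $x$. Write $H_f(x,m)$ for the minimal cost of $f(x,\cdot,\cdot)$. We study the functionals on $\mathcal M_+$ given by
$$
\mathcal E_\varepsilon(u)=\int_{\mathbb R^N}f_\varepsilon(x,\varepsilon^Nu,\varepsilon^{N+1}\nabla u)\,\varepsilon^{-N}dx\quad\text{if }u\in\mathcal W\cap L^1,
$$
and by $+\infty$ otherwise. Their natural candidate limit is the $H_f$-mass, a functional of the type studied in [BB90]:
$$
\mathbf M^{H_f}(\mu)=\sum_xH_f(x,\mu(\{x\}))+\int H_f'(x,0^+)\,d\mu^d(x).
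$$
Here $\mu^d$ is the non-atomic part of $\mu$ and $H_f'(x,0^+)=\sup_{m>0}H_f(x,m)/m$.

Such limits occur in models of droplets [BDS96] and in phase field approximations of branched transport [OS11, Wir19]. The most general convergence result we know is [MP24, Theorem 1.2]. For a fixed Lagrangian, it requires that $f$ be lower semicontinuous and convex in $\xi$, that $f\ge\alpha|\xi|^p-\beta u$ with $p>1$, and that
$$
H_f'(0^+)\le f'_-:=\liminf_{(u,\xi)\to(0^+,0)}\frac{f(u,\xi)}u. \tag{1.2}
$$

The proof in [MP24] extracts limit profiles and uses them as competitors for $H_f$. For a Borel Lagrangian, a limit profile may have infinite energy. So may the product of a competitor with a cut-off function. Our first result shows that the resulting lower bound is nevertheless true, under the sole assumption

**(A₁)** there is $\Lambda<\infty$ such that $|\xi|\le\Lambda\,(1+u+f(u,\xi))$ for all $(u,\xi)$.

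**Theorem 1.1.** *Let $f$ be a Lagrangian satisfying (A₁). Let $v_n\in\mathcal W$ satisfy $\sup_n\int(v_n+f[v_n])<\infty$ and $v_n\to v$ in $L^1_{\rm loc}$. Then*
$$
H_f\Big(\int v\Big)\le\sup_{R>0}\ \liminf_{n\to\infty}\int_{B_R}f[v_n].
$$
*If $|\{v>0\}|=\infty$, the domain $B_R$ may be replaced by $B_R\cap\{v_n>1/R\}$.*

### 1.2. Assumptions and main results

For a Lagrangian $f$ and $t>0$, set
$$
\sigma_f(t)=\inf_{\xi\ne0}\frac{f(t,\xi)+t}{|\xi|},\qquad \Sigma_f(t)=\int_0^t\sigma_f(s)\,ds .
$$
The sets $\{\sigma_f<c\}$ are projections of Borel sets, so $\sigma_f$ is Lebesgue measurable. Define
$$
\kappa_f=\inf_{\eta>0}\ \liminf_{t\to0^+}\frac{\inf_\xi f(t,\xi)+\eta\,\Sigma_f(t)^{N/(N-1)}}{t}\in[0,+\infty],
$$
where the term containing $\Sigma_f$ is omitted if $N=1$. Our slope condition is

**(A₂)** $H_f'(0^+)\le\kappa_f$.

If $f\ge\alpha|\xi|^p-\beta u$, then $\kappa_f\ge f'_-$, so (1.2) implies (A₂).

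**Theorem 1.2.** *Let $f_\varepsilon=f$ be a Lagrangian independent of $x$ and $\varepsilon$. If $N\ge2$, assume (A₁) and (A₂); if $N=1$, assume nothing. Then $\mathcal E_\varepsilon$ $\Gamma$-converges to $\mathbf M^{H_f}$ on $\mathcal M_+$, for the weak and for the narrow convergence.*

To treat general families, we compare them with fixed Lagrangians. Let $\mathcal H(x_0)$ be the set of Lagrangians $h$, satisfying (A₁) if $N\ge2$, for which there are $\rho,C>0$ such that, for $\varepsilon<\rho$ and all $(u,\xi)$,
$$
h(u,\xi)\le f_\varepsilon(x,u,\xi)\ \text{ if }x\in B_\rho(x_0),\qquad h(u,\xi)\le C(f_\varepsilon(x,u,\xi)+u)\ \text{ for all }x .
$$
Put $H_h^-(m)=H_h(m)\wedge\kappa_hm$ if $N\ge2$, and $H_h^-=H_h$ if $N=1$. We use one assumption for each bound. The second is taken from [MP24, Section 4.2].

**(L)** $H_f(x,m)\le\sup_{h\in\mathcal H(x)}H_h^-(m)$ for all $x$ and $m$.

**(U)** There is $C$ such that, for all $x,y,u,\xi$, we have $\limsup_{\varepsilon\to0}f_\varepsilon(x+\varepsilon y,u,\xi)\le f(x,u,\xi)$, and $f_\varepsilon(y,u,\xi)\le C(f(x,u,\xi)+u)$ for all $\varepsilon$.

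**Theorem 1.3.** *Under (L) and (U), $\mathcal E_\varepsilon$ $\Gamma$-converges to $\mathbf M^{H_f}$ on $\mathcal M_+$, for the weak and for the narrow convergence.*

The hypotheses of [MP24] imply (L) and (U); see Proposition 5.1 for the precise statement.

Our last result goes beyond the slope condition. It concerns Lagrangians whose form is prescribed only near $u=0$:

**(P)** there are $p\in(1,N)$, $r\in\mathbb R$, $a>0$ and $\ell\in[0,\infty)$ such that, with $f_0(u,\xi)=au^{-r}|\xi|^p+\ell u$, we have $|f-f_0|\le o(1)(f_0+u)$ as $u\to0^+$, uniformly in $\xi$.

**Theorem 1.4.** *Let $f_\varepsilon=f$ be a Lagrangian satisfying (A₁) and (P). Put $r_*=p-1+p/N$ and $q=Np/(N-p)$. The following hold on $\mathcal M_+$, for both convergences.*

*(i) If $r\ne r_*$, then (A₂) holds and $\mathcal E_\varepsilon$ $\Gamma$-converges to $\mathbf M^{H_f}$.*

*(ii) If $r=r_*$, then (A₂) fails and $\mathcal E_\varepsilon$ $\Gamma$-converges to a functional $\mathcal F\neq\mathbf M^{H_f}$. It is given by*
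$$
\mathcal F(\mu)=\int_{\mathbb R^N}\big(aq^p|\nabla w|^p+\ell w^q\big)+\sum_iH_f(m_i)
$$
*if $\mu=w^q+\sum_im_i\delta_{x_i}$ with $0\le w\in L^q$, $\nabla w\in L^p$ and distinct points $x_i$, and by $+\infty$ otherwise.*

### 1.3. Remarks and applications

*Irregular Lagrangians.* Condition (A₂) is automatic when $\inf_\xi f(t,\xi)/t\to\infty$ as $t\to0$. For instance, Theorem 1.2 covers every Lagrangian with $f\ge c\,(|\xi|^p+u^s)$ for $u>0$, where $c>0$, $p\ge1$ and $s<1$. This includes multi-well energies in $\nabla u$, energies of linear growth, and arbitrary Borel constraints on $(u,\nabla u)$.

*The new slope condition.* The term $\Sigma_f$ accounts for gradient energies that prevent spreading by themselves. Take $f=(1+u^{-r})|\xi|^p$ with $1<p<N$. For $r_*<r<p$, the cost $H_f$ is finite and (1.2) fails, but (A₂) holds. The case $r=r_*$ is the counterexample of [MP24, Section 5.1], where the $\Gamma$-limit is not computed. Theorem 1.4 identifies it. Related limits with a bulk term and atoms appear at the critical Sobolev exponent in [AG03].

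*Signs.* The theorem of [MP24] is stated for signed measures, but its recovery sequence, a maximum of profiles, is suited to positive masses. Section 5.4 shows that the conclusion can fail for measures taking both signs, even under the hypotheses of [MP24]. This is why we work on $\mathcal M_+$.

*Origin of the tools.* Maxima and minima of translates were used in [MP24] to prove the concavity of $H_f$. We also take from that paper the upper bound construction and the use of concentration-compactness [Lio84] for the lower bound. The stability of almost minimizers under lattice operations is familiar from Choquet's theory of capacities. Suprema of Poisson translates are the Boolean random functions of stochastic geometry. Relaxation of irregular integrands has recently been studied in [BH25, BT25, Hug26], but we use no relaxation formula.

### 1.4. Structure of the paper

Section 2 develops the lattice operations that replace cut-offs. Section 3 proves Theorem 1.1 and deduces a lower bound for sequences with several profiles. Theorems 1.2 and 1.3 are proved in Section 4. Section 5 contains the comparison with [MP24], the proof of Theorem 1.4 and two counterexamples.

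## 2. Lattice operations and random translates

In this section and in Section 3.1, $f$ satisfies (A₁), and we write
$$
g=f+u,\qquad J=E_g,\qquad \mathcal A=\{u\in\mathcal W:J(u)<\infty\}.
$$
Thus $u\le g[u]$ and $|\nabla u|\le\Lambda(1+g[u])$.

### 2.1. The energy as a measure on the graph

Two Sobolev functions have the same gradient a.e. where they agree. Hence $g[u]=g[u']$ a.e. on $\{u=u'\}$, and $g[u]=0$ a.e. on $\{u=0\}$. For $u\in\mathcal A$, define a measure of total mass $J(u)$ on $\mathcal X=\mathbb R^N\times(0,\infty)$ by
$$
\nu_u(B)=\int_{\{x\,:\,(x,u(x))\in B\}}g[u]\,dx .
$$
Points of $\mathcal X$ are written $(x,t)$. Splitting $\mathbb R^N$ into $\{u\le u'\}$ and $\{u>u'\}$ gives
$$
\nu_{u\wedge u'}+\nu_{u\vee u'}=\nu_u+\nu_{u'}. \tag{2.1}
$$

### 2.2. Countable suprema

Without semicontinuity, we can estimate the energy of a supremum only if the supremum is attained.

**Lemma 2.1.** *Let $c_i\in\mathcal W$ and $s_i\ge0$ for $i\geq0$, with $s_i\to0$. Put $A_i=\{c_i>c_{i+1}\wedge s_i\}$ and suppose that $G=\sum_i\mathbf 1_{A_i}g[c_i]\in L^1_{\rm loc}$. Then $W=\sup_ic_i$ is attained a.e., belongs to $\mathcal W$, and satisfies $g[W]\le G$ a.e.*

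*Proof.* We have $c_i\le s_i+\mathbf 1_{A_i}g[c_i]$. Hence $W\in L^1_{\rm loc}$ and $c_i\to0$ a.e. At a.e. point $x$ with $W(x)>0$, there is therefore a last index $i(x)$ attaining the supremum, and $x\in A_{i(x)}$.

Fix $\delta>0$ and let $W_l=\delta\vee c_0\vee\dots\vee c_l$. At a.e. point, $W_l$ and $\nabla W_l$ are eventually constant in $l$. If $c_i(x)>\delta\ge s_i$, then $x\in A_i$. Consequently
$$
|\nabla W_l|\le\Lambda(1+G)+\sum_{i\,:\,s_i>\delta}|\nabla c_i|\in L^1_{\rm loc}.
$$
By dominated convergence $W\vee\delta\in\mathcal W$, with gradient $\mathbf 1_{\{W>\delta\}}\nabla c_{i(x)}$. This gradient is bounded by $\Lambda(1+G)$, independently of $\delta$. Letting $\delta\to0$ gives $W\in\mathcal W$. Finally, $g[W]=g[c_{i(x)}]\le G$ a.e. on $\{W>0\}$. ∎

### 2.3. Random floors

The next lemma provides a cheap random function that probably lies above the levels at which a given function is widely spread.

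**Lemma 2.2.** *Let $\psi\in\mathcal A$ and $\theta\in(0,1)$. There is a random function $Z$, almost surely in $\mathcal W$, such that for all $(x,t)\in\mathcal X$,*
$$
\mathbb P(Z(x)\ge t)\le\frac{\theta J(\psi)}t,\qquad \mathbb P(Z(x)<t)\le e^{-\theta^2|\{\psi\ge t\}|}. \tag{2.2}
$$
*Moreover, if a Borel function $b$ is bounded above by a translate of $\psi$, then*
$$
\mathbb E\int_{\{Z<b\}}g[Z]\le\frac{J(\psi)}{|\log\theta|}. \tag{2.3}
$$

We call $Z$ a *$(\psi,\theta)$-floor*.

*Proof.* Draw $s\in[\theta^2,\theta]$ with law $ds/(s|\log\theta|)$. Given $s$, let $\Pi$ be a Poisson process of intensity $s$ on $\mathbb R^N$, and set $Z=\sup_{z\in\Pi}\psi(\cdot-z)$. We have
$$
\mathbb E\int_{B_R}\sum_{z\in\Pi}g[\psi](x-z)\,dx\le\theta|B_R|J(\psi).
$$
So Lemma 2.1 applies almost surely, with $s_i=0$.

Given $s$, the number of $z\in\Pi$ with $\psi(x-z)\ge t$ is a Poisson variable of mean $s|\{\psi\ge t\}|\le sJ(\psi)/t$. These numbers are almost surely finite for all $t>0$, so $Z(x)\geq t$ exactly when such a point exists. This proves (2.2).

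For a.e. $x$ with $Z(x)>0$, we have $g[Z](x)=g[\psi](x-z)$ for some $z\in\Pi$ such that no other translate is strictly larger at $x$. Put $V(y)=|\{\psi>\psi(y)\}|$. The Mecke formula [LP18, Theorem 4.1] states that $\mathbb E\sum_{z\in\Pi}F(z,\Pi)=s\int\mathbb EF(z,\Pi\cup\{z\})\,dz$ for measurable $F\geq0$ and fixed $s$. With $y=x-z$, it gives
$$
\mathbb E\Big[\int_{\{Z<b\}}g[Z]\ \Big|\ s\Big]\le\int_{\{\psi>0\}}s\,|\{b>\psi(y)\}|\,e^{-sV(y)}g[\psi](y)\,dy .
$$
Now $|\{b>\psi(y)\}|\le V(y)$ and $\int_0^\infty Ve^{-sV}ds\le1$. Averaging in $s$ proves (2.3). ∎

## 3. Lower bound for the energy without semicontinuity

### 3.1. The energy of a single profile

We must build a competitor that does not pay for the energy escaping to infinity along $(v_n)$. We first arrange that energy escapes only at low levels under the graph of $v$. We then hide this energy under a second function, hide the escaping energy of that function under a third, and so on.

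*Proof of Theorem 1.1.* We may assume $v\ne0$. Then $v_n\ne0$ for large $n$, so $H_g(m)=H_f(m)+m$ is finite, continuous and non-decreasing. Set
$$
t_R=\begin{cases}1/R&\text{if }|\{v>0\}|=\infty,\\0&\text{otherwise,}\end{cases}\qquad K_R=B_R\times(t_R,\infty).
$$
In both cases $|\{v>t_R\}|<\infty$. Let $e=\sup_R\liminf_n\nu_{v_n}(K_R)$. Since $\int_{B_R}v_n\to\int_{B_R}v$, both assertions follow if we show $H_g(\int v)\le e$.

**Step 1: optimal sequences.** Fix $\lambda>0$ and define
$$
J_R(u)=\nu_u(K_R)+\lambda J(u),\qquad I_R=\inf\big\{\liminf_nJ_R(u_n):u_n\in\mathcal A,\ u_n\to v\text{ in }L^1_{\rm loc}\big\}.
$$
As $R\to\infty$, $I_R$ increases to a limit $I\le e+\lambda\sup_nJ(v_n)$. Since $\lambda$ is arbitrary, it suffices to prove
$$
H_g\Big(\int v\Big)\le I. \tag{3.1}
$$

Write $\omega(R)=I-I_R$. Call a sequence $(u_n)$ in $\mathcal A$ *optimal* if $u_n\to v$ in $L^1_{\rm loc}$ and $\limsup_nJ_R(u_n)\le I$ for every $R$. Optimal sequences exist by a diagonal argument, and $J$ is bounded along each of them. Optimality is preserved by the following operations:

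- reindexing by integers $k_n\to\infty$;
- translating by vectors $z_n\to0$, since the translates of $K_R$ eventually lie in $K_{R+1}$;
- replacing $u_n$ by $u_n\vee b_n$ when $J(b_n)\to0$, by (2.1);
- taking the minimum of two optimal sequences.

For the last one, note that $u_n\vee u_n'\to v$. So for $R'\ge R$, (2.1) gives
$$
\limsup_nJ_R(u_n\wedge u_n')\le\limsup_nJ_{R'}(u_n\wedge u_n')\le2I-I_{R'},
$$
and we let $R'\to\infty$.

**Step 2: a lowest optimal sequence.** Let $\gamma$ be the standard Gaussian measure. Let $\beta$ be the infimum of $\liminf_n\gamma(\{u_n\ge v\})$ over optimal sequences. A diagonal argument gives an optimal sequence $(u_n)$, fixed from now on, with
$$
J_n(u_n)\le I+1/n,\qquad\gamma(\{u_n\ge v\})\to\beta .
$$
If $(u_n')$ is optimal and $k_n\to\infty$, then $(u_{k_n}\wedge u_n')$ is optimal. The definition of $\beta$ then forces
$$
\gamma(\{u_{k_n}\ge v\}\setminus\{u_n'\ge v\})\to0 .
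$$
Taking for $(u_n')$ reindexings of $(u_n)$ shows that the indicators of $\{u_n\ge v\}$ are Cauchy in $L^1(\gamma)$. They converge to the indicator of a Borel set $S$. Moreover $\gamma(S\cap\{u_n'<v\})\to0$ for every optimal $(u_n')$. Define
$$
D=\{(x,t)\in\mathcal X:\ t<v(x),\text{ or }t=v(x)\text{ and }x\in S\}.
$$
For every $\phi\in\mathcal A$ and every optimal $(u_n')$, we then have
$$
\nu_\phi(D\cap\{t>u_n'(x)\})\to0,\qquad\nu_\phi(\{t\le u_n(x)\}\setminus D)\to0. \tag{3.2}
$$
Indeed, the corresponding sets of points $x$ lie in $\{u_n'<\phi<v\}\cup(S\cap\{u_n'<v\})$ and in $\{v<\phi\le u_n\}\cup(\{u_n\ge v\}\setminus S)$. Their $\gamma$-measures tend to $0$, and $g[\phi]$ is integrable.

**Step 3: confining the escaping energy.** Let $D_j=D\cap\{t\le t_j\}$. We construct an optimal sequence $(a_j)$ such that
$$
\limsup_{j\to\infty}\nu_{a_j}\big(\mathcal X\setminus(K_R\cup D_j)\big)\le2\omega(R-1)\quad\text{for all }R>1. \tag{3.3}
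$$
Let $C=\sup_nJ(u_n)$. Since $\nu_{u_n}(K_n\setminus K_R)=J_n(u_n)-J_R(u_n)$ for $n\ge R$,
$$
\limsup_n\nu_{u_n}(K_n\setminus K_R)\le\omega(R). \tag{3.4}
$$

Fix $j\ge1$. We choose $k$, then $\theta$, then $n$, so as to make four random errors small.

*Choice of $k$.* Take $k\ge j$ with $|\{v>t_j\}\setminus B_{k-1}|\le|B_{1/j}|/j$. Let $z$ be uniform in $B_{1/j}$, and set
$$
X=u_k(\cdot-z),\qquad T_1=\nu_{u_k}\big(\{(y,t)\notin K_k:(y+z,t)\in D\setminus D_j\}\big).
$$
A point of this set has $t>t_j\ge t_k$. Hence $|y|\ge k$ and $y+z\in\{v>t_j\}\setminus B_{k-1}$. For fixed $(y,t)$ this has probability at most $1/j$, so $\mathbb ET_1\le C/j$.

*Choice of $\theta$.* For $n\ge k$, let $Z$ be a $(u_k\vee u_n,\theta)$-floor independent of $z$, and let $T_2=J(X\wedge Z)$. Split the integral over $\{Z<X\}$ and $\{X\le Z\}$. By Lemma 2.2,
$$
\mathbb ET_2\le\frac{2C}{|\log\theta|}+\int_{\{u_k>0\}}\Big(1\wedge\frac{2C\theta}{u_k}\Big)g[u_k].
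$$
Fix $\theta$, independently of $n$, so that the right side is at most $1/j$.

*Choice of $n$.* Set
$$
T_3=\nu_X(\{t\le u_n(x)\}\setminus D),\qquad T_4=\nu_{u_n}(\{Z(x)<t<X(x)\}\setminus K_n).
$$
By (3.2) and dominated convergence, $\mathbb ET_3\to0$ as $n\to\infty$. For $T_4$, independence and (2.2) give
$$
\mathbb P(Z(x)<t<X(x))\le\frac{|\{u_k\ge t\}\cap B_{1/j}(x)|}{|B_{1/j}|}\ e^{-\theta^2|\{u_k\vee u_n\ge t\}|}. \tag{3.5}
$$
We claim that this tends to $0$ uniformly in $(x,t)\notin K_n$. There are two cases.

- Suppose $t\le t_n$. This occurs only if $|\{v>0\}|=\infty$. Then $|\{u_n\ge t\}|\ge|\{u_n>1/n\}|\to\infty$, because $u_n\to v$ locally in measure.
- Suppose $|x|\ge n$, and fix $L>0$. Let $U_L$ be the union of those sets $\{u_k\ge s\}$, $s>0$, whose measure is at most $L$. They are nested, so $|U_L|\le L$. Either $|\{u_k\ge t\}|>L$ or $\{u_k\ge t\}\subset U_L$. So (3.5) is at most the larger of $e^{-\theta^2L}$ and $|U_L\setminus B_{n-1}|/|B_{1/j}|$. Let $n\to\infty$ and then $L\to\infty$.

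This proves the claim, and $\mathbb ET_4\to0$ follows.

We can therefore fix $n\ge k$ and a realization with $T_1+T_2+T_3+T_4\le(C+2)/j$. Define
$$
a_j=(X\wedge u_n)\vee(X\wedge Z).
$$
The sequence $(a_j)$ is optimal by Step 1. Distinguishing the points where $Z\ge u_n$ from the others, we get
$$
\nu_{a_j}\le\nu_{X\wedge Z}+\nu_X\llcorner\{t\le u_n(x)\}+\nu_{u_n}\llcorner\{Z(x)<t<X(x)\}.
$$
The translate of $K_{R-1}$ by $z$ lies in $K_R$. Hence
$$
\nu_{a_j}\big(\mathcal X\setminus(K_R\cup D_j)\big)\le T_2+\big[T_3+T_1+\nu_{u_k}(K_k\setminus K_{R-1})\big]+\big[T_4+\nu_{u_n}(K_n\setminus K_R)\big].
$$
Together with (3.4), this proves (3.3).

**Step 4: conclusion when $|\{v>0\}|<\infty$.** Here $D_j$ is empty. By optimality and (3.3), $\limsup_jJ(a_j)\le I+2\omega(R-1)$ for all $R>1$. Also $\liminf_j\int a_j\ge\int v$. This gives (3.1).

**Step 5: conclusion when $|\{v>0\}|=\infty$.** Let $C_1=\sup_jJ(a_j)$. Fix $\eta>0$ and put $\eta_i=2^{-i}\eta$ for $i\ge0$. Choose successively sequences $R_i\to\infty$, $\theta_i\in(0,1)$ and $\delta_i\in(0,1/R_i]$ such that
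$$
2\omega(R_i-1)<\eta_i,\qquad C_1^2R_i\theta_i+\frac{C_1}{|\log\theta_i|}\le\eta_i,\qquad C_1e^{-\theta_{i+1}^2|\{v>\delta_i\}|}<\eta_i .
$$
Next choose $b_i=a_{j_i}$ by induction, with $j_i\ge1/\delta_i$. By (3.3), (3.2) and optimality, we can take each $j_i$ so large that
$$
\nu_{b_i}\big(\mathcal X\setminus(K_{R_i}\cup D_{j_i})\big)\le\eta_i, \tag{3.6}
$$
$$
\nu_{b_i}(D\cap\{t>b_{i+1}(x)\})\le\eta_i,\qquad C_1e^{-\theta_{i+1}^2|\{b_{i+1}>\delta_i\}|}\le\eta_i . \tag{3.7}
$$
Here (3.7) is a condition on $j_{i+1}$. We also require $\nu_{b_0}(K_{R_0})\le I+\eta$ and $\int b_0\ge\int v-\eta$.

For $i\ge1$, let $Z_i$ be a $(b_i,\theta_i)$-floor, and let $Z_0=+\infty$. Set $c_i=b_i\wedge Z_i$ and $s_i=1/R_i$. Define $A_i$ and $G$ as in Lemma 2.1. Then
$$
\int_{A_i}g[c_i]\le\int_{\{Z_i<b_i\}}g[Z_i]+\nu_{b_i}(Y_i),\qquad Y_i=\{(x,t):c_{i+1}(x)\wedge s_i<t\le Z_i(x)\},
$$
where the first term is absent for $i=0$. We estimate the expectation in three parts.

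- For $i\ge1$, the first term and $\nu_{b_i}(Y_i\cap K_{R_i})$ contribute at most $C_1/|\log\theta_i|+C_1^2R_i\theta_i\le\eta_i$, by Lemma 2.2. For $i=0$, this contribution is at most $I+\eta$.
- The set $Y_i\setminus(K_{R_i}\cup D_{j_i})$ contributes at most $\eta_i$, by (3.6).
- On $Y_i\cap D_{j_i}$ we have $t\le\delta_i\le s_i$. So $t>b_{i+1}(x)$ or $t>Z_{i+1}(x)$. By (3.7) and (2.2), this part contributes at most $2\eta_i$.

Summing over $i$ gives $\mathbb E\int G\le I+8\eta$. For a suitable realization, Lemma 2.1 provides $W\in\mathcal W$ with $J(W)\le I+8\eta$ and $\int W\ge\int b_0\ge\int v-\eta$. Letting $\eta\to0$ proves (3.1). ∎

### 3.2. Profile decomposition

We need a variant of the decompositions in [Lio84] and [MP24, Theorem 3.2].

**Lemma 3.1.** *Let $f$ satisfy (A₁), and let $v_n\in\mathcal W$ satisfy $\int(v_n+f[v_n])\le C$. Let $\Omega_n$ be non-empty open sets with $\int_{\Omega_n}v_n\to m$, and let $\Omega_n'$ be their $R_n$-neighbourhoods, where $R_n\to\infty$. Along a subsequence, there are at most countably many sequences of points $(x_n^i)_n$ such that:*

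*(a) $|x_n^i-x_n^{i'}|\to\infty$ for $i\ne i'$, and for every $i$ and $R$ we have $B_R(x_n^i)\subset\Omega_n'$ for large $n$;*

*(b) $v_n^i:=v_n(\cdot+x_n^i)$ converges in $L^1_{\rm loc}$ to a function $v^i$ of finite mass $m_i\geq0$;*

*(c) for all $\delta,\eta>0$, there are a finite set $P$ of indices and $R>0$ with*
$$
\limsup_n\int_{(\Omega_n\cap\{v_n>\delta\})\setminus\bigcup_{i\in P}B_R(x_n^i)}v_n\le\eta .
$$

*Proof.* Consider the cubes $k+[0,1)^N$, $k\in\mathbb Z^N$, at distance less than $R_n/2$ from $\Omega_n$. Their number tends to infinity. Select among them $Q_n^1,Q_n^2,\dots$ successively, each carrying the largest mass of $v_n$ among the remaining cubes. Let $k_n^l$ be the corner of $Q_n^l$.

After a diagonal extraction, each difference $k_n^l-k_n^{l'}$ is either eventually constant or divergent. The first alternative defines an equivalence relation. Let the $(x_n^i)_n$ be representatives of its classes. This gives (a). By (A₁), $(v_n^i)_n$ is bounded in $W^{1,1}_{\rm loc}$, so a further extraction gives (b).

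For (c), fix an integer $L\ge4C/\delta$. For suitable $P,R$ and large $n$, the first $L$ cubes lie in $\bigcup_{i\in P}B_R(x_n^i)$. Any other cube $Q$ meeting $\Omega_n$ carries mass at most $C/L$. Thus $|Q\cap\{v_n>\delta/2\}|\le2C/(L\delta)\le1/2$. The Hölder and Sobolev–Poincaré inequalities give
$$
\int_{Q\cap\{v_n>\delta\}}v_n\le2\int_Q(v_n-\delta/2)_+\le C_N\Big(\frac{2C}{L\delta}\Big)^{1/N}\int_{Q\cap\{v_n>\delta/2\}}|\nabla v_n| .
$$
By (A₁), $\int_{\{v_n>\delta/2\}}|\nabla v_n|\le\Lambda C(1+2/\delta)$. Sum over $Q$ and take $L$ large. ∎

### 3.3. Lower bound for several profiles

If $N\ge2$, every Lagrangian $h$ and every $u\in\mathcal W\cap L^1$ satisfy
$$
\|\Sigma_h(u)\|_{L^{N/(N-1)}}\le C_N\int(u+h[u]). \tag{3.8}
$$
To see this, take a bounded Borel function $\tilde\sigma$ with $0\le\tilde\sigma\le\sigma_h$, and let $\tilde\Sigma(t)=\int_0^t\tilde\sigma$. Then $\tilde\Sigma(u)\in L^1$ and $|\nabla\tilde\Sigma(u)|=\tilde\sigma(u)|\nabla u|\le u+h[u]$. Apply the Sobolev inequality and let $\tilde\sigma$ increase to $\sigma_h$ a.e.

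**Proposition 3.2.** *Let $(v_n)$ satisfy the hypotheses and conclusions of Lemma 3.1, and put $m_v=(m-\sum_im_i)_+$. Let $h$ be a Lagrangian satisfying (A₁), with $\limsup_nE_h(v_n)<\infty$. Then*
$$
\liminf_n\int_{\Omega_n'}h[v_n]\ \ge\ \kappa_hm_v+\sum_i\sup_R\liminf_n\int_{B_R}h[v_n^i]\ \ge\ H_h(m)\wedge\kappa_hm .
$$

*Proof.* Fix a finite set $P$, a radius $R$, a real number $\kappa\in[0,\kappa_h)\cup\{0\}$ and $\eta>0$. By the definition of $\kappa_h$, for every small $\delta>0$,
$$
h(t,\xi)+\eta\,\Sigma_h(t)^{N/(N-1)}\ge\kappa t\quad\text{for all }t\le\delta\text{ and all }\xi .
$$
The term with $\Sigma_h$ is absent if $N=1$. Set $F_n=(\Omega_n\cap\{v_n\le\delta\})\setminus\bigcup_{i\in P}B_R(x_n^i)$. By (b) and (c), $\limsup_n\int_{\Omega_n\cap\{v_n>\delta\}}v_n\le\sum_im_i$. Hence
$$
\liminf_n\int_{F_n}v_n\ge m_v-\delta\,(\#P)\,|B_R| .
$$
For large $n$, the set $F_n$ and the balls $B_R(x_n^i)$, $i\in P$, are disjoint subsets of $\Omega_n'$. Using (3.8), we obtain
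$$
\liminf_n\int_{\Omega_n'}h[v_n]\ge\kappa\big(m_v-\delta\,(\#P)|B_R|\big)-C'\eta+\sum_{i\in P}\liminf_n\int_{B_R}h[v_n^i],
$$
where $C'$ depends only on $N$ and on the mass and energy bounds.

Let $\delta\to0$, then $\eta\to0$, and take the supremum over $R$, $P$ and $\kappa$. This is the first inequality. The second follows from Theorem 1.1 and from (1.1) applied to $m\mapsto H_h(m)\wedge\kappa_hm$. ∎

## 4. Γ-convergence towards the $H$-mass

Under (U), every $h\in\mathcal H(x_0)$ satisfies $h\le f(x,\cdot,\cdot)$ for $x$ near $x_0$. Together with (L), this shows that $H_f(\cdot,m)$ is lower semicontinuous. Hence so is $H_f'(\cdot,0^+)$, and $\mathbf M^{H_f}$ is well defined.

### 4.1. Lower bound

**Proposition 4.1.** *Assume (L) and (U). If $\varepsilon_n\to0$ and $u_n\to\mu$ weakly in $\mathcal M_+$, then $\liminf_n\mathcal E_{\varepsilon_n}(u_n)\ge\mathbf M^{H_f}(\mu)$.*

*Proof.* The masses of $u_n$ are bounded, by the uniform boundedness principle. We may assume that the energies converge to a finite limit. We may also assume that the energy densities, viewed as measures $e_n$, converge weakly to a measure $e$. It suffices to show $e(\mathbb R^N)\ge\mathbf M^{H_f}(\mu)$.

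Let $h\in\mathcal H(x_0)$, with associated radius $\rho$. Let $K\subset B_\rho(x_0)$ be a closed ball or a point. We claim that
$$
e(K)\ge H_h^-(\mu(K)). \tag{4.1}
$$
The functions $v_n(y)=\varepsilon_n^Nu_n(\varepsilon_ny)$ have bounded mass and, for large $n$, bounded $h$-energy. Let $K^s$ be the open $s$-neighbourhood of $K$, with $s$ so small that $K^{2s}\subset B_\rho(x_0)$. Put $\Omega_n=\varepsilon_n^{-1}K^s$ and $\Omega_n'=\varepsilon_n^{-1}K^{2s}$. Along a subsequence,
$$
\int_{\Omega_n}v_n\to m\ge\mu(K),\qquad\limsup_n\int_{\Omega_n'}h[v_n]\le e\big(\overline{K^{2s}}\big).
$$

*Case $N\ge2$.* Lemma 3.1 and Proposition 3.2 give $e(\overline{K^{2s}})\ge H_h^-(\mu(K))$. Let $s\to0$.

*Case $N=1$.* If $H_h\equiv+\infty$ on $(0,\infty)$, then $v_n=0$ for large $n$ and $\mu=0$. Otherwise, take a continuous $\phi\in\mathcal W\cap L^1$, $\phi\ne0$, with finite $h$-energy. Let $(y_-,y_+)$ be a component of $\{\phi>0\}$, and fix a point $y_0$ in it.

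For small $t>0$, let $y_+(t)$ be the first point to the right of $y_0$ where $\phi=t$. Then $y_+(t)\to y_+$ as $t\to0$. So $\phi$ on $[y_+(t),y_+)$, continued by $0$ if $y_+<\infty$, is a right tail starting at height $t$ whose energy tends to $0$ with $t$. Left tails are obtained in the same way.

Each of the two components of $\Omega_n'\setminus\Omega_n$ has length $s/\varepsilon_n$. It therefore contains a point where $v_n=O(\varepsilon_n/s)$. Keep $v_n$ between these two points. Beyond them, attach translates of the tails with matching heights, or $0$ if the height is zero. The resulting function has mass at least $m-o(1)$ and energy at most $\int_{\Omega_n'}h[v_n]+o(1)$. Hence $e(\overline{K^{2s}})\ge H_h(\mu(K))$, and (4.1) follows.

Now take $K=\{x_0\}$ in (4.1). By (L), $e(\{x_0\})\ge H_f(x_0,\mu(\{x_0\}))$. If instead $x_0\in\operatorname{supp}\mu$ is not an atom of $\mu$, then (4.1) and (L) give
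$$
\liminf_{s\to0}\frac{e(\overline{B_s(x_0)})}{\mu(\overline{B_s(x_0)})}\ge\sup_{h\in\mathcal H(x_0)}\sup_{m>0}\frac{H_h^-(m)}m\ge H_f'(x_0,0^+).
$$
By Besicovitch's differentiation theorem, $e\ge H_f'(\cdot,0^+)\mu^d$ outside the atoms of $\mu$. Adding the two contributions ends the proof. ∎

### 4.2. Upper bound

The following argument is that of [MP24, Propositions 2.4 and 4.2], for positive measures.

**Proposition 4.2.** *Under (L) and (U), the upper $\Gamma$-limit $F$ of $\mathcal E_\varepsilon$ for the narrow convergence satisfies $F\le\mathbf M^{H_f}$.*

*Proof.* First let $\mu=\sum_{i=1}^km_i\delta_{x_i}$, with distinct points and finite $H_f$-mass. Choose $\phi_i$ almost optimal for $H_f(x_i,m_i)$. Set $u_\varepsilon^i=\varepsilon^{-N}\phi_i((\cdot-x_i)/\varepsilon)$ and $u_\varepsilon=\max_iu_\varepsilon^i$.

The $u_\varepsilon^i$ concentrate at distinct points, so $u_\varepsilon\to\mu$ narrowly. Moreover $\mathcal E_\varepsilon(u_\varepsilon)\le\sum_i\mathcal E_\varepsilon(u_\varepsilon^i)$. By (U) and the reverse Fatou lemma, $\limsup_\varepsilon\mathcal E_\varepsilon(u_\varepsilon^i)\le\int f(x_i,\phi_i,\nabla\phi_i)$. Thus $F(\mu)\le\mathbf M^{H_f}(\mu)$.

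Now let $\mu$ be any measure of finite $H_f$-mass. Keep its first $n$ atoms, and partition $[-n,n)^N$ into cubes $Q$ of side $1/n$. Replace $\mu^d$ by $\sum_Q\mu^d(Q)\delta_{x_Q}$, where $x_Q\in Q$ satisfies
$$
H_f'(x_Q,0^+)\,\mu^d(Q)\le\int_QH_f'(\cdot,0^+)\,d\mu^d .
$$
The resulting finitely atomic measures converge narrowly to $\mu$, and their $H_f$-masses are at most $\mathbf M^{H_f}(\mu)$. Narrow convergence on $\mathcal M_+$ is metrizable, so $F$ is lower semicontinuous. The result follows. ∎

### 4.3. Proof of Theorems 1.2 and 1.3

Narrow convergence implies weak convergence, so Propositions 4.1 and 4.2 prove Theorem 1.3.

In Theorem 1.2, (U) is trivial and $f\in\mathcal H(x)$ for all $x$. We have $H_f^-=H_f$, by definition if $N=1$, and by (A₂) if $N\ge2$. Hence (L) holds. ∎

## 5. Applications and counterexamples

### 5.1. Lagrangians depending on $x$ and $\varepsilon$

For a Lagrangian depending on $x$, write $f'_-(x_0)=\liminf_{(x,u,\xi)\to(x_0,0^+,0)}f(x,u,\xi)/u$. For $u\ge0$, the hypotheses of [MP24, Theorem 1.2] are as follows.

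- Each $f_\varepsilon$ is jointly lower semicontinuous, convex in $\xi$ and continuous in $x$. It satisfies $f_\varepsilon\ge\alpha|\xi|^p-\beta u$ for some $\alpha,\beta>0$ and $p>1$.
- As $\varepsilon\downarrow0$, we have $f_\varepsilon\uparrow f$ and $(f_\varepsilon)'_-\uparrow f'_-$.
- We have $H_f'(x,0^+)\le f'_-(x)$ and $f(y,u,\xi)\le C(f(x,u,\xi)+u)$.

We understand continuity in $x$ to be required of the limit $f$ as well, since the derivation of (U) in [MP24] relies on it.

**Proposition 5.1.** *These hypotheses imply (L) and (U).*

*Proof.* Condition (U) follows from $f_\varepsilon\le f$, the continuity of $f$ in $x$ and the last inequality above. By monotonicity, the constants $\alpha,\beta,p$ of $f_1$ serve for all $\varepsilon\le1$. Fix $x_0$ and set
$$
h_j(u,\xi)=\Big(\min_{|x-x_0|\le1/j}f_{1/j}(x,u,\xi)\Big)\wedge j\,(|\xi|^p+u).
$$
These Lagrangians are lower semicontinuous and satisfy $h_j\ge(\alpha\wedge1)|\xi|^p-\beta u$. They belong to $\mathcal H(x_0)$. By the lower semicontinuity of each $f_\varepsilon$, they increase to $f(x_0,\cdot,\cdot)$.

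Let $c<(f_\varepsilon)'_-(x_0)$, with $\varepsilon\le1$. For some $s>0$, we have $f_\varepsilon(x,t,\xi)\ge ct$ when $|x-x_0|$, $t$ and $|\xi|$ are at most $s$. By coercivity, this also holds for $|\xi|>s$ when $t$ is small. Thus $\kappa_{h_j}\ge c$ for large $j$. It follows that
$$
\sup_j\kappa_{h_j}\ge f'_-(x_0)\ge H_f'(x_0,0^+).
$$
Both $\kappa_{h_j}$ and $H_{h_j}$ increase with $j$. It therefore remains to show that $L:=\sup_jH_{h_j}(m)\ge H_f(x_0,m)$. We may assume $L<\infty$.

Choose $v_n$ of mass $m$ with $E_{h_n}(v_n)\le L+1/n$. Apply Lemma 3.1 with the Lagrangian $h_1$ and $\Omega_n=\mathbb R^N$. The gradients $\nabla v_n^i$ are bounded in $L^p$. After extraction, they generate Young measures $\pi_y^i$ with barycentres $\nabla v^i(y)$. For a non-negative lower semicontinuous integrand, the lower limit of the integrals is at least the integral against the Young measure [FL07, Chapter 8]. So Proposition 3.2 gives, for every $j$,
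$$
L\ge\kappa_{h_j}m_v+\sum_i\iint h_j(v^i(y),\xi)\,d\pi_y^i(\xi)\,dy .
$$
Let $j\to\infty$, then use Jensen's inequality and (1.1):
$$
L\ge H_f'(x_0,0^+)\,m_v+\sum_iH_f(x_0,m_i)\ge H_f(x_0,m).\qquad∎
$$

Theorem 1.3 also applies to non-monotone families with no regularity in $(u,\xi)$. Suppose that:

- each $f(x,\cdot,\cdot)$ satisfies the assumptions of Theorem 1.2;
- $C^{-1}f(x,\cdot,\cdot)\le f_\varepsilon(y,\cdot,\cdot)\le Cf(x,\cdot,\cdot)$ for all $x,y,\varepsilon$;
- for each $x$, the constant can be taken arbitrarily close to $1$ when $(y,\varepsilon)$ is close enough to $(x,0)$.

Then (U) holds. For $\tau\in(0,1)$, the Lagrangian $h=\tau f(x,\cdot,\cdot)$ lies in $\mathcal H(x)$. It satisfies $H_h=\tau H_f(x,\cdot)$ and $\kappa_h\ge\tau\kappa_{f(x,\cdot,\cdot)}$. Letting $\tau\to1$ gives (L).

### 5.2. Power behaviour at the origin

*Proof of Theorem 1.4.* **Step 1: $r<r_*$.** By (P), $\kappa_f\ge\ell$. Let $\phi=c(1+|x|)^{-k}$ have mass $m$. If $k>N$ is close enough to $N$, then $\phi^{-r}|\nabla\phi|^p$ is integrable, because $Nr<Nr_*=(N+1)p-N$. As $\lambda\to0$,
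$$
H_f(m)\le E_f(\lambda^N\phi(\lambda\,\cdot))\le(1+o(1))\big(C\lambda^{N(r_*-r)}+\ell m\big)+o(1).
$$
So $H_f(m)\le\ell m$, and (A₂) holds.

**Step 2: $r\ge r_*$.** By (P) and Young's inequality, $\sigma_f(t)\ge c\,t^{-1/N-(r-r_*)/p}$ for small $t$. If $r>r_*$, this gives $\kappa_f=\infty$. Together with Step 1 and Theorem 1.2, this proves (i).

Also, (A₁) gives $\sigma_f(t)\ge t/(\Lambda(1+t))$. So for $r\ge r_*$ we have $\Sigma_f(t)\ge c\,t^{1-1/N}$ for all $t$. By (3.8), $H_f(m)+m\ge c\,m^{1-1/N}$. Hence $H_f'(0^+)=\infty$, and (1.2) fails because $f'_-=\ell$.

Assume $r=r_*$ from now on. Then $\mathbf M^{H_f}$ is infinite on non-zero non-atomic measures, so $\mathbf M^{H_f}\ne\mathcal F$. Once convergence to $\mathcal F$ is proved, Theorem 1.2 shows that (A₂) fails.

**Step 3: upper bound.** Put $b=aq^p$. The Lagrangian $f_0$ is invariant under the rescaling, and $f_0[w^q]=b|\nabla w|^p+\ell w^q$ on $\{w>0\}$. For $0\le w\in C_c^1$, (P) therefore gives
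$$
\mathcal E_\varepsilon(w^q)\to\int(b|\nabla w|^p+\ell w^q).
$$
Finitely many atoms are added by taking the maximum with rescaled profiles, as in Proposition 4.2. The general upper bound follows by approximating $w$, truncating the sum of atoms, and using the lower semicontinuity of the upper $\Gamma$-limit.

Let $S_p=\inf\|\nabla w\|_p^p/\|w\|_q^p$ be the Sobolev constant. Since $\mathcal E_\varepsilon(w^q)\ge H_f(\int w^q)$, we also obtain
$$
H_f(m)\le bS_pm^{p/q}+\ell m. \tag{5.1}
$$

**Step 4: lower bound.** Let $u_n\to\mu$ weakly, with $\mathcal E_{\varepsilon_n}(u_n)\to L<\infty$. After extraction, apply Lemma 3.1 to $v_n=\varepsilon_n^Nu_n(\varepsilon_n\cdot)$ with $\Omega_n=\mathbb R^N$. We may assume that $\varepsilon_nx_n^i\to y_i\in\mathbb R^N\cup\{\infty\}$ for each $i$.

The functions $\phi_\tau=\tau e^{-|x|}$ are positive, and $E_f(\phi_\tau)\to0$ as $\tau\to0$ by (P). Apply the second assertion of Theorem 1.1 to $v_n^i\vee\phi_\tau$ and let $\tau\to0$. This yields
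$$
H_f(m_i)\le\sup_R\liminf_n\int_{B_R\cap\{v_n^i>1/R\}}f[v_n^i].
$$
In particular $\sum_iH_f(m_i)\le L$. Fix $\eta>0$. By this estimate and (P), all sufficiently small $\delta$ satisfy
$$
\liminf_n\int_{\{v_n>\delta\}}f[v_n]\ge\sum_iH_f(m_i)-\eta,\qquad\int_{\{v_n\le\delta\}}f[v_n]\ge\int_{\{0<v_n\le\delta\}}f_0[v_n]-\eta .
$$
By Fatou's lemma, $\int_0^1\liminf_n|\{v_n>\delta\}|\,d\delta<\infty$. We can thus choose such a $\delta$, and a subsequence, with $\delta|\{v_n>\delta\}|\le\eta$.

Set $w_n=(u_n\wedge\delta\varepsilon_n^{-N})^{1/q}$. The chain rule, justified by truncating from below, gives
$$
\limsup_n\int(b|\nabla w_n|^p+\ell w_n^q)+\sum_iH_f(m_i)\le L+(2+\ell)\eta. \tag{5.2}
$$
In particular, $w_n$ is bounded in $L^q$ and $\nabla w_n$ is bounded in $L^p$. For such a sequence, Lions' lemma [Lio85, Lemma I.1] provides a subsequence, a weak limit $w$, and countably many points $z_j$ and masses $\beta_j$, with
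$$
w_n^q\to w^q+\sum_j\beta_j\delta_{z_j}\ \text{ weakly},\qquad\liminf_n\int|\nabla w_n|^p\ge\int|\nabla w|^p+S_p\sum_j\beta_j^{p/q}.
$$
By (b) and (c) of Lemma 3.1, the weak limit $\mu'$ of $u_n-w_n^q$ satisfies $0\le\mu'\le\sum_{y_i\ne\infty}m_i\delta_{y_i}$. We have $\mu=w^q+\sum_j\beta_j\delta_{z_j}+\mu'$. By (1.1), (5.1) and (5.2),
$$
\mathcal F(\mu)\le\int(b|\nabla w|^p+\ell w^q)+\sum_j(bS_p\beta_j^{p/q}+\ell\beta_j)+\sum_iH_f(m_i)\le L+(2+\ell)\eta .
$$
Let $\eta\to0$. ∎

Thus (A₂) cannot be dropped from Theorem 1.2, and it is necessary within the class (P). We do not claim that it is necessary for every Lagrangian.

### 5.3. Coercivity cannot be dropped

Let $N=3$ and consider the Lagrangian given, where $u>0$, by
$$
f[u]=|\partial_1(u^{3/2})|+|\partial_2(u^{1/4})|+|\partial_3(u^{1/4})|+\sqrt u .
$$
Here $\kappa_f=\infty$, so (A₂) holds.

For $u\in\mathcal W\cap L^1$ and $i=1,2,3$, let $F_i$ be the integral of the $i$-th term in the variable $x_i$. Then $u^{3/2}\le F_1$, $u^{1/4}\le F_2$ and $u^{1/4}\le F_3$ a.e. Hence $u\le(F_1F_2F_3)^{1/2}$. The Loomis–Whitney inequality gives $H_f(m)\ge m^{2/3}$, so $H_f'(0^+)=\infty$.

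Take $\phi=\chi^4$ with $0\le\chi\in C_c^1$, $\chi\ne0$. The functions
$$
v_\lambda(y)=\lambda^4\phi(\lambda^{-2}y_1,\lambda^3y_2,\lambda^3y_3)
$$
have constant mass and bounded energy as $\lambda\to\infty$. With $\varepsilon=\lambda^{-2}$, their rescalings are $\lambda^{10}\phi(x_1,\lambda^5x_2,\lambda^5x_3)$. These converge narrowly to a non-zero non-atomic measure on a segment. Its $H_f$-mass is infinite, so the conclusion of Theorem 1.2 fails.

### 5.4. Measures taking both signs

Allow $u\in\mathbb R$, and suppose that the family and its reflection under $(u,\xi)\mapsto(-u,-\xi)$ satisfy (L) and (U). The lower bound then extends to signed measures. Indeed, the energy is the sum of the energies of the positive and negative parts. The weak limits of these parts dominate the Jordan components of the limit measure, so Proposition 4.1 applies to each.

The upper bound can fail. Let
$$
f(u,\xi)=|\xi|^2+2|u|\ \text{ if }|\xi|\le|u|,\qquad f(u,\xi)=+\infty\ \text{ otherwise}.
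$$
Testing with $ce^{-\lambda|x|}$ and letting $\lambda\to0$ at fixed mass gives $H_f(m)=2|m|$. All the hypotheses of [MP24, Theorem 1.2] hold.

If $u$ has finite energy, then $\log(u_++\tau)$ is $1$-Lipschitz for every $\tau>0$. Letting $\tau\to0$ shows that $u_+$ is either everywhere positive or identically zero. So $u$ has constant sign. The $\Gamma$-limit at $\delta_x-\delta_y$, $x\ne y$, is therefore $+\infty$, whereas the signed $H_f$-mass equals $4$.
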